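\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\eps}{\varepsilon}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\fn}{\mathrm{fn}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Coresets for Approximate Furthest-Neighbor Queries\\ in a Polygon with Holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a finite point set $P$ in a polygon $\Pol$ with $h$ holes. An $\eps$-coreset is a subset of $P$ that preserves, up to a factor $1-\eps$, the geodesic distance from every point of $\Pol$ to its furthest neighbor. We show that there is always an $\eps$-coreset of size $O(1/\eps^2+h/\eps)$, and that this is optimal for all $2\leq h\leq 1/\eps$. For an arbitrary number of holes, and for all planar metrics, we prove an upper bound of $O(\eps^{-4}\log(1/\eps))$ and a lower bound of $\Omega(\eps^{-3}/\log(1/\eps))$. The best previous upper bound in the presence of holes was a polynomial in $1/\eps$ of degree at least~$8$.
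\end{abstract}

\section{Introduction}

\paragraph{Background and problem statement.}
A furthest-neighbor query on a point set $P$ in a metric space asks for a point $\fn(q)\in P$ at maximum distance from a query point~$q$. Let $F(q)$ denote this distance. In the approximate version, any $p\in P$ at distance at least $(1-\eps)F(q)$ from $q$ is a \emph{valid answer}. A set $C\subseteq P$ is an \emph{$\eps$-coreset} if it contains a valid answer to every query.

De Berg and Theocharous~\cite{BT24} proved that under the geodesic distance in a simple polygon there is always an $\eps$-coreset of size $O(1/\eps^2)$. They asked for the optimal bound and for an extension to polygons with holes. Banilower and Sitchinava~\cite{BS26} settled the first question: for simple polygons the answer is $\Theta(1/\sqrt{\eps})$. Kluk, Le, Nadara, Pilipczuk, Tierno, and Vinayak~\cite{Kluk26} gave a polynomial bound for polygons with holes and for \emph{planar metrics}, which are the shortest-path metrics of edge-weighted planar graphs. Their bound has the form
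\begin{equation}\label{eq:old}
O\bigl(\eps^{-2}\,L(\eps^2/4)\log L(\eps^2/4)\bigr).
\end{equation}
Here $L(\eps)$ is the \emph{$\eps$-comatching index} of planar metrics, which they prove to be polynomial in $1/\eps$. It is the largest number of pairs $(q_i,p_i)$ such that, for some $R$, we have $d(q_i,p_i)>R$ for all $i$ and $d(q_i,p_j)\leq(1-\eps)R$ for all $i\neq j$.

\paragraph{Our contribution.}
We obtain the following bounds on the worst-case size of a smallest $\eps$-coreset.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{llll}
\hline
number of holes & lower bound & upper bound & reference\\ \hline
$h=0$ & $\Omega(\eps^{-1/2})$ & $O(\eps^{-1/2})$ & \cite{BS26}\\
$2\leq h\leq 1/\eps$ & $\Omega(\eps^{-2})$ & $O(\eps^{-2})$ & Theorems~\ref{thm:upper} and~\ref{thm:lower}\\
arbitrary & $\Omega(\eps^{-3}/\log(1/\eps))$ & $O(\eps^{-4}\log(1/\eps))$ & Theorems~\ref{thm:upper} and~\ref{thm:lower}\\ \hline
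\end{tabular}
\end{center}
Thus the bound of de Berg and Theocharous remains true with up to $1/\eps$ holes, and two holes already make it tight. The last row also holds for planar metrics, and its proofs show that $L(\eps)=O(\eps^{-4})$ and $L(\eps)=\Omega(\eps^{-3}/\log(1/\eps))$. In particular, no estimate of $L$ can bring~\eqref{eq:old} below order $\eps^{-8}$. We do not determine the optimal exponent for arbitrarily many holes; it lies between $3$ and~$4$.

\paragraph{Related work.}
In the Euclidean plane, $\eps$-kernels~\cite{AHV04} give coresets of size $O(1/\sqrt\eps)$. De Berg, Bose, and Theocharous~\cite{BBT26} obtained size $O(1/\eps)$ in fat simple polygons. For planar metrics, the first bound independent of $|P|$ was exponential and is due to Bourneuf and Pilipczuk~\cite{BP25}.

Several of our tools come from earlier work. The route from comatchings to coresets through linear programming and VC-dimension is that of Kluk et al.~\cite{Kluk26}; our version avoids the losses in~\eqref{eq:old}. Distance patterns on a face of a plane graph were studied by Li and Parter~\cite{LP19}, and their number in unweighted graphs was determined by Fredslund-Hansen, Mozes, and Weimann~\cite{FMW26}. We prove an approximate counterpart for weighted graphs. Ordering pairs around a rooted tree and separating them by cycles resembles the analysis of planar posets by Kozik, Micek, and Trotter~\cite{KMT24}. Our main lower bound uses Matou\v{s}ek's long monotone paths in pseudoline arrangements~\cite{Mat91}, together with the connection between monotone paths and antichains found by Pinchasi and Rote~\cite{PR07}.

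\paragraph{Overview of our technique.}
When there are few holes, we place a net of $O(1/\eps^2)$ points in the wide parts of $\Pol$ and $O(h/\eps)$ points along loops around the holes. Every point of $P$ is then close to the net, or it lies in a hole-free pocket whose narrow entrance is close to the net. Two points of $P$ per net point suffice, except in the deepest pocket, where we use the result for simple polygons.

For the general upper bound we fix a root $r$ and group the pairs $(q_i,p_i)$ of a comatching by the approximate values of $d(r,q_i)$ and $d(r,p_i)$. This gives $O(1/\eps^2)$ groups. Within a group, a shortest path from $q_i$ to $p_j$ with $i\neq j$ cannot meet both root paths of any pair. This forces a constant fraction of the group to be distinguishable by their distances to a single short tree, and a packing argument shows that the group has size $O(1/\eps^2)$.

For the general lower bound we build one group of nearly this size from a pseudoline arrangement. We then join $\Theta(1/\eps)$ copies of it through two hubs.

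\section{Coresets for furthest-neighbor queries in a polygon with holes}

This section is devoted to the following theorem.

\begin{theorem}\label{thm:upper}
Let $P$ be a finite point set in a polygon $\Pol$ with $h$ holes, and let $0<\eps\leq 1/2$. Then $P$ has an $\eps$-coreset of size
\[
O\left(\min\left\{\frac1{\eps^2}+\frac h\eps,\ \frac{1}{\eps^4}\log\frac1\eps\right\}\right).
\]
The second bound also holds for point sets in planar metrics.
\end{theorem}

We prove the first bound in Section~\ref{sec:few} and the second in Sections~\ref{sec:reduction} and~\ref{sec:level}.

\paragraph{Notation and terminology.}
The polygon $\Pol$ is a compact connected region bounded by $h+1$ disjoint simple polygonal curves. Both in polygons and in graphs, $\pi(x,y)$ is a shortest path from $x$ to $y$ and $d(x,y)$ is its length. Graphs are finite, connected, and undirected, with positive edge lengths. Let $\Delta$ be the diameter of $P$, which we may assume to be positive. The triangle inequality gives $F(q)\geq\Delta/2$ for every~$q$. We fix an arbitrary \emph{root} $r\in P$.

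\subsection{The construction for few holes and its analysis}\label{sec:few}

We use the theorem of de Berg and Theocharous~\cite{BT24} that every finite point set in a simple polygon has an $\eps$-coreset of size $O(1/\eps^2)$. In particular, we may assume $h\geq1$.

Let $\eta:=\eps\Delta/36$. An answer to $q$ at distance at least $F(q)-18\eta$ from $q$ is then valid. A \emph{chord} is a segment with its endpoints on $\partial\Pol$ and its other points in the interior of $\Pol$. A \emph{pocket} is a closed simple polygon that does not contain $r$ and is cut off from $\Pol$ by a single chord of length at most $2\eta$, called its \emph{lid}. Since the lid is a segment, a shortest path between two points of a pocket stays in the pocket.

The first lemma uses a standard system of loops, as in~\cite{EW05}.

\begin{lemma}\label{lem:skeleton}
There is a set $\Gamma\subseteq\Pol$ that contains $r$ and is the union of at most $3h$ shortest paths, such that every chord of length at most $2\eta$ that avoids $\Gamma$ is the lid of a pocket.
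\end{lemma}
\begin{proof}
Fix a path $\pi(r,v)$ for each vertex $v$ of $\Pol$. Each edge $vw$ of $\Pol$ forms a loop with $\pi(r,v)$ and $\pi(r,w)$. Modulo~$2$, the loops of the edges of a hole add up to the boundary of that hole. Hence these loops generate $H_1(\Pol;\mathbb{Z}_2)\cong\mathbb{Z}_2^h$. Let $\Gamma$ be the union of $h$ loops that form a basis.

A chord that avoids $\Gamma$ has even intersection number with every closed curve, so it cuts $\Pol$ into two parts. The first homology group of $\Pol$ is the direct sum of those of the two parts. As $\Gamma$ is connected, it lies in one part. The other part therefore has no holes and does not contain~$r$.
\end{proof}

Call $x\in\Pol$ \emph{wide} if the geodesic ball of radius $\eta$ around $x$ has area at least $\eta^2$. Call $x$ an \emph{anchor} if $d(r,x)\leq\Delta$ and, in addition, $x$ is wide or $d(x,\Gamma)\leq2\eta$. Let $Z$ be a maximal set of anchors with pairwise distances greater than $6\eta$.

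The balls of radius $\eta$ around the wide points of $Z$ are disjoint and lie in a Euclidean disk of radius $\Delta+\eta$, so there are $O(1/\eps^2)$ of them. Map each remaining point of $Z$ to a nearest point of $\Gamma$. The images have pairwise distances between $2\eta$ and $2\Delta+4\eta$, so each of the $3h$ shortest paths contains $O(1/\eps)$ of them. Hence $|Z|=O(1/\eps^2+h/\eps)$. For $z\in Z$, let $B_z$ be the closed geodesic ball of radius $9\eta$ around~$z$.

\begin{lemma}\label{lem:assign}
For every $p\in P$ there is a point $z(p)\in Z$ such that $p\in B_{z(p)}$, or $p$ lies in a pocket whose lid is contained in $B_{z(p)}$.
\end{lemma}
\begin{proof}
Every anchor is within distance $6\eta$ of $Z$, so we may assume that no anchor is within distance $\eta$ of~$p$. The root is an anchor. Hence $\pi(r,p)$ contains a point $x$ that is not an anchor but is within distance $\eta$ of one. We can choose $x$ so that it is not a vertex of the path or of~$\Pol$.

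Every line through $x$, with at most one exception, contains a chord that contains~$x$. If all but finitely many of these chords were longer than $2\eta$, then $x$ would see to distance $\eta$ in at least half of all directions, and $x$ would be wide. So some chord $\sigma$ containing $x$ has length at most $2\eta$ and is not parallel to $\pi(r,p)$ at~$x$. Since $d(x,\Gamma)>2\eta$, it is the lid of a pocket.

The path $\pi(r,p)$ passes from one side of $\sigma$ to the other at~$x$. It meets $\sigma$ nowhere else, since it would otherwise run along~$\sigma$. Thus $p$ lies in the pocket. All of $\sigma$ is within distance $2\eta+\eta+6\eta$ of a single point of~$Z$.
\end{proof}

\paragraph{Coreset definition.}
For each $z\in Z$ for which $P_z:=\{p\in P: z(p)=z\}$ is non-empty, we select at most two points.
\begin{itemize}
\item We select the point $p_z\in P_z$ that is furthest from~$z$.
\item If $p_z\notin B_z$, let $\Pi_z$ be a pocket given by Lemma~\ref{lem:assign} for $p_z$, and let $\sigma_z\subseteq B_z$ be its lid. We select the point $p'_z\in P\setminus\Pi_z$ that is furthest from~$z$.
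\end{itemize}
The \emph{depth} of $\Pi_z$ is $\max\{d(p,\sigma_z):p\in P\cap\Pi_z\}$. If any pocket $\Pi_z$ is defined, let $\Pi^*=\Pi_{z^*}$ be one of maximum depth. Denote its lid by $\sigma^*$ and its depth by $D^*$, and let $p^*$ be a point attaining this depth.
\begin{itemize}
\item We select $p^*$, and an $\eps$-coreset of size $O(1/\eps^2)$ for $P\cap\Pi^*$ in the simple polygon~$\Pi^*$.
\end{itemize}
The set $C$ of selected points has size $O(1/\eps^2+h/\eps)$. The following consequence of the triangle inequality covers most cases of the analysis.

\begin{observation}\label{obs:through}
Let $z\in Z$ and $c\in P$. If $\pi(q,c)$ meets $B_z$ and $d(z,c)\geq d(z,\fn(q))$, then $d(q,c)\geq d(q,z)+d(z,c)-18\eta\geq F(q)-18\eta$.
\end{observation}

\paragraph{Proof of the first bound of Theorem~\ref{thm:upper}.}
Consider a query $q$, and let $p:=\fn(q)$ and $z:=z(p)$. Suppose first that $q\in\Pi^*$. If $p\in\Pi^*$, then the coreset for $P\cap\Pi^*$ contains a valid answer. If $p\notin\Pi^*$, then $p'_{z^*}$ is valid by Observation~\ref{obs:through}. For all other queries there are four cases.
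\begin{itemize}
\item \emph{Case I: $p_z\in B_z$.} Then also $p\in B_z$. Hence $d(p,p_z)\leq18\eta$ and $p_z$ is valid.
\item \emph{Case II: $\Pi_z$ is defined and $q\notin\Pi_z$.} Then $\pi(q,p_z)$ meets $\sigma_z$, so $p_z$ is valid by Observation~\ref{obs:through}.
\item \emph{Case III: $q\in\Pi_z$ and $p\notin\Pi_z$.} Then $p'_z$ is valid for the same reason.
\item \emph{Case IV: $q,p\in\Pi_z$.} Here $F(q)\leq d(q,\sigma_z)+2\eta+D^*$. Both $q$ and $r$ lie in the connected set $\Pol\setminus\Pi^*$, and $r\notin\Pi_z$. So $\sigma_z$ contains a point $y\notin\Pi^*$, and this point satisfies
\[
d(y,p^*)\geq d(y,\sigma^*)+D^*.
\]
If $p^*\notin\Pi_z$, then $d(q,p^*)\geq d(q,\sigma_z)+d(\sigma_z,p^*)\geq d(q,\sigma_z)+D^*-2\eta$.

If $p^*\in\Pi_z$, then $d(y,p^*)\leq2\eta+D^*$, because $\Pi_z$ has depth at most $D^*$. Thus $d(y,\sigma^*)\leq2\eta$, and so $d(q,p^*)\geq d(q,\sigma^*)+D^*\geq d(q,\sigma_z)-4\eta+D^*$.

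Either way $d(q,p^*)\geq F(q)-6\eta$, and $p^*$ is valid.\qed
\end{itemize}

\subsection{Reduction to level comatchings}\label{sec:reduction}

Let $G$ be a planar graph with a root vertex $r$, and let $N\geq1$. Pairs of vertices $(q_1,p_1),\dots,(q_k,p_k)$ form a \emph{level comatching of radius $N$} if, for some $M\leq N$ and all $i\neq j$,
\begin{enumerate}
\item[(C1)] $d(q_i,p_i)>M+2$ and $d(q_i,p_j)<M$;
\item[(C2)] $|d(r,q_i)-d(r,q_j)|<1$ and $|d(r,p_i)-d(r,p_j)|<1$;
\item[(C3)] $d(r,q_i)<N$ and $d(r,p_i)<N$.
\end{enumerate}

\begin{proposition}\label{prop:level}
A level comatching of radius $N$ in a planar graph has $O(N^2)$ pairs.
\end{proposition}

We prove this in Section~\ref{sec:level}. First we deduce the second bound of Theorem~\ref{thm:upper} from it. Note that any finite subset of $\Pol$ embeds isometrically in a planar graph, namely the union of one shortest path for every two of its points. The arguments for polygons and for planar metrics are therefore the same.

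Call queries $q_1,\dots,q_k$ \emph{independent} if $\fn(q_j)$ is not a valid answer to $q_i$ whenever $i\neq j$.

\begin{lemma}\label{lem:independent}
Every set of independent queries has size $O(1/\eps^4)$.
\end{lemma}
\begin{proof}
Assume $k\geq2$, let $p_i:=\fn(q_i)$, and pass to a planar graph containing $r$ and all $q_i$ and~$p_i$. If $F(q)\geq\Delta/\eps$, then every point of $P$ is a valid answer to~$q$. So $\Delta/2\leq F(q_i)<\Delta/\eps$ for all~$i$.

Fix $R=2^a\Delta/2<\Delta/\eps$, where $a\geq0$ is an integer, and consider the indices with $R\leq F(q_i)<2R$. Attach a new leaf $q'_i$ to $q_i$ by an edge of length $2R-F(q_i)$. Then, for $i\neq j$,
\[
d(q'_i,p_i)=2R,\qquad d(q'_i,p_j)<2R-\eps R,\qquad 2R-\Delta\leq d(r,q'_i)\leq2R,\qquad d(r,p_i)\leq\Delta\leq 2R .
\]
Take $\eps R/3$ as the unit of length, and group the indices by the integer parts of $d(r,q'_i)$ and $d(r,p_i)$. There are $O((\Delta/(\eps R))^2)=O(4^{-a}/\eps^2)$ groups. Each is a level comatching of radius $7/\eps$, with $M=6/\eps-3$. By Proposition~\ref{prop:level}, the groups contain $O(4^{-a}/\eps^4)$ indices in total. Summing over $a$ proves the lemma.
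\end{proof}

We need three known results.
\begin{itemize}
\item If two vertices of a graph with independence number at most $\kappa$ are drawn independently from the same distribution, then they are equal or adjacent with probability at least $1/\kappa$~\cite{MS65}.
\item The balls of a planar metric form a set system of VC-dimension at most~$4$~\cite{CEV07}; see also~\cite{Kluk26}.
\item The \emph{net theorem}~\cite{HW87,Mat02}: given a finite set system of bounded VC-dimension, a distribution on its ground set, and $0<\lambda\leq1/2$, a random sample of size $O(\frac1\lambda\log\frac1\lambda)$ hits all sets of measure at least $\lambda$ with probability at least $1/2$.
\end{itemize}

\paragraph{Proof of the second bound of Theorem~\ref{thm:upper}.}
Let $V(q)\subseteq P$ be the set of valid answers to~$q$. Let $Q$ be a finite set of queries that realizes all the sets $V(q)$, and let $\kappa=O(1/\eps^4)$ be the bound of Lemma~\ref{lem:independent}. Join distinct $q,q'\in Q$ if $\fn(q')\in V(q)$ or $\fn(q)\in V(q')$. This graph has independence number at most~$\kappa$.

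Draw $q$ and $q'$ independently from any distribution on~$Q$. By symmetry, $\fn(q')\in V(q)$ holds with probability at least $1/(2\kappa)$. So some fixed $p\in P$ lies in $V(q)$ with at least this probability. By the minimax theorem, there is a distribution on $P$ in which every set $V(q)$ has measure at least $1/(2\kappa)$. The sets $V(q)$ are complements of balls. Hence the net theorem gives $O(\kappa\log\kappa)$ points that hit all of them.\qed

\subsection{The size of a level comatching}\label{sec:level}

For a tree $\Sigma$ in a graph $G$ and vertices $v,w$ of $G$, define
\[
\delta_\Sigma(v,w):=\max_{x\in\Sigma}\bigl(d(v,x)-d(w,x)\bigr)-\min_{x\in\Sigma}\bigl(d(v,x)-d(w,x)\bigr),
\]
where $x$ ranges over vertices. This pseudometric compares the distances from $v$ and from $w$ to $\Sigma$, up to an additive constant. The following packing bound is proved in the appendix.

\begin{lemma}\label{lem:packing}
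Let $\Sigma$ be a tree of total length $\ell$ in a planar graph with rational edge lengths. If $Q$ is a set of vertices with $\delta_\Sigma(v,w)\geq1$ for all distinct $v,w\in Q$, then $|Q|=O(1+\ell^2)$.
\end{lemma}

Now fix a level comatching of radius $N$ in a plane graph~$G$. We call the vertices $q_i$ and $p_i$ \emph{terminals}. The inequalities in (C1)--(C3) are strict. By attaching short edges and perturbing the lengths, we may therefore assume that $r$ and the terminals are distinct leaves, that all lengths are rational, and that shortest paths are unique. Two shortest paths then intersect in a single subpath or not at all.

For $i\neq j$ let $\gamma_{ij}:=\pi(q_i,p_j)$. By (C1), every vertex $x$ of $\gamma_{ij}$ satisfies
\begin{equation}\label{eq:gap}
d(q_j,x)-d(q_i,x)\ \geq\ d(q_j,p_j)-d(q_i,p_j)\ >\ 2 .
\end{equation}
In particular, $\gamma_{ij}$ and $\gamma_{ji}$ are disjoint. The \emph{leg} of a terminal $x$ is the path $T_x:=\pi(r,x)$. The next lemma is the reason for requiring (C2).

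\begin{lemma}\label{lem:twolegs}
No path $\gamma_{ij}$ meets both legs of a pair $(q_\ell,p_\ell)$. In particular, $\gamma_{ij}$ avoids $T_{p_i}$ and~$T_{q_j}$.
\end{lemma}
\begin{proof}
Suppose that $\gamma_{ij}$ contains $x\in T_{q_\ell}$ and $y\in T_{p_\ell}$, and write $\rho:=d(r,\cdot)$. In whichever order $x$ and $y$ occur on $\gamma_{ij}$, we have
\begin{align*}
M&>d(q_i,p_j)\geq\rho(q_i)+\rho(p_j)-\rho(x)-\rho(y)+d(x,y),\\
M+2&<d(q_\ell,p_\ell)\leq\rho(q_\ell)+\rho(p_\ell)-\rho(x)-\rho(y)+d(x,y).
\end{align*}
Subtracting gives $\rho(q_\ell)-\rho(q_i)+\rho(p_\ell)-\rho(p_j)>2$, which contradicts (C2). For the second statement take $\ell=i$ and $\ell=j$.
\end{proof}

\paragraph{Cycles.}
The legs form a plane tree~$T$. Walking around $T$, starting at $r$, defines a linear order $<$ on the terminals. Let $T[q_i,p_j]$ be the path from $q_i$ to $p_j$ in $T$, and let $K_{ij}$ be the symmetric difference of the edge sets of $T[q_i,p_j]$ and $\gamma_{ij}$. The path $\gamma_{ij}$ meets $T_{q_i}$ in an initial subpath and $T_{p_j}$ in a final subpath. Hence $K_{ij}$ is empty or a simple cycle of length less than $3N$. It contains no terminal. We say that $K_{ij}$ \emph{cuts} pair $\ell$ if $q_\ell$ and $p_\ell$ lie on different sides of it.

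\begin{lemma}\label{lem:cut}
There is a constant $c_0$ such that every $K_{ij}$ cuts at most $c_0N^2$ pairs.
\end{lemma}
\begin{proof}
Let $\Sigma$ be $K_{ij}$ with one edge removed. Suppose that pairs $a$ and $b$ are cut and that $q_a$ and $q_b$ lie on the same side. Then both $\gamma_{ab}$ and $\gamma_{ba}$ meet $\Sigma$, so $\delta_\Sigma(q_a,q_b)>4$ by~\eqref{eq:gap}. Apply Lemma~\ref{lem:packing} once for each side.
\end{proof}

Let $x$ be a terminal other than $q_i$ and~$p_j$. Its leg meets each of $\gamma_{ij}$ and $T[q_i,p_j]$ in at most one subpath. We say that the leg and such a path \emph{cross} if the leg arrives on one side of the path and leaves on the other.

\begin{lemma}\label{lem:parity}
Suppose that $K_{ij}$ does not cut pair $\ell$, where $\ell\notin\{i,j\}$. If exactly one of $q_\ell,p_\ell$ lies between $q_i$ and $p_j$ in the order $<$, then $\gamma_{ij}$ crosses a leg of pair~$\ell$. Otherwise it crosses neither leg.
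\end{lemma}
\begin{proof}
The leg $T_x$ crosses $T[q_i,p_j]$ exactly when $x$ lies between $q_i$ and~$p_j$. Moreover, $K_{ij}$ separates $x$ from $r$ exactly when $T_x$ crosses one of the two paths $T[q_i,p_j]$ and $\gamma_{ij}$ but not the other. As $q_\ell$ and $p_\ell$ lie on the same side of $K_{ij}$, the number of their legs crossed by $\gamma_{ij}$ is odd in the first case and even in the second. By Lemma~\ref{lem:twolegs}, this number is not two.
\end{proof}

\paragraph{Forbidden orders.}
For a set $X$ of pairs, let $T_X$ be the union of their legs. Let $G_X$ be the plane graph obtained by cutting $G$ open along $T_X$. Thus each edge of $T_X$ is doubled, and the walk around $T_X$ becomes the boundary of a new face. The terminals of $X$ occur on this face in the order~$<$. Distances in $G_X$, denoted by $d_X$, are at least the corresponding distances in~$G$.

\begin{observation}\label{obs:survive}
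If $i,j\in X$ and $\gamma_{ij}$ crosses no leg of a terminal of $X$ other than $q_i,p_j$, then $G_X$ contains a copy of $\gamma_{ij}$.
\end{observation}
\begin{proof}
Let $J$ be a component of $\gamma_{ij}\cap T_X$. Exactly one edge $e$ of $T_X$ leaves $J$ towards~$r$. Any other edge $e'$ of $T_X$ that leaves $J$ lies on a leg $T_x$ that also contains~$e$. Since $T_x\cap\gamma_{ij}$ is connected, it is contained in $J$, and so $x\notin\{q_i,p_j\}$. This leg does not cross $\gamma_{ij}$, so $e'$ and $e$ are on the same side of $\gamma_{ij}$. In $G_X$ we can therefore follow the copy of $J$ on the other side.
\end{proof}

\begin{lemma}\label{lem:orders}
\textup{(i)} There are no two pairs with $q_i<q_j<p_j<p_i$.

\textup{(ii)} Suppose that four pairs, named $1,2,3,4$, satisfy $q_1<p_1<q_2<p_2<q_3<p_3<q_4<p_4$. Then one of $K_{13},K_{31}$ cuts one of the pairs $2,4$, or one of $K_{24},K_{42}$ cuts one of the pairs $1,3$.
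\end{lemma}
\begin{proof}
(i) Let $X=\{i,j\}$. By Lemma~\ref{lem:twolegs} and Observation~\ref{obs:survive}, $G_X$ contains copies of $\gamma_{ij}$ and $\gamma_{ji}$. Their endpoints alternate around a face, so they meet. But $\gamma_{ij}$ and $\gamma_{ji}$ are disjoint.

(ii) Suppose not, and let $X=\{1,2,3,4\}$. By Lemmas~\ref{lem:twolegs} and~\ref{lem:parity} and Observation~\ref{obs:survive}, $G_X$ contains copies of $\gamma_{13},\gamma_{31},\gamma_{24},\gamma_{42}$. For terminals $u<v<w<x$ of $X$, a path from $u$ to $w$ in $G_X$ meets every path from $v$ to $x$. Hence $d_X(u,w)+d_X(v,x)\geq d_X(u,v)+d_X(w,x)$. Using this four times, we obtain
\begin{align*}
4M&>d_X(q_1,p_3)+d_X(q_2,p_4)+d_X(p_1,q_3)+d_X(p_2,q_4)\\
&\geq d_X(q_1,q_2)+d_X(p_3,p_4)+d_X(p_1,p_2)+d_X(q_3,q_4)\\
&\geq d_X(q_1,p_1)+d_X(q_2,p_2)+d_X(q_3,p_3)+d_X(q_4,p_4).
\end{align*}
This contradicts (C1).
\end{proof}

\paragraph{Proof of Proposition~\ref{prop:level}.}
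After discarding at most half of the pairs and possibly reflecting the plane, we have $q_i<p_i$ for all~$i$. Number the remaining $k$ pairs so that $q_1<\dots<q_k$. Lemma~\ref{lem:orders}(i) gives $p_1<\dots<p_k$. Let $b:=\lfloor k/14\rfloor$. We may assume $b>4c_0N^2$, and we must show that $b=O(N^2)$.

Suppose first that $p_i<q_{i+2b}$ for all $i\leq k-2b$. Choose one index from each of the ranges $(0,2b]$, $(4b,6b]$, $(8b,10b]$, $(12b,14b]$, uniformly and independently. The four chosen pairs are ordered as in Lemma~\ref{lem:orders}(ii), so one of the eight events listed there always occurs. By Lemma~\ref{lem:cut}, each event has probability at most $c_0N^2/(2b)<1/8$. This is a contradiction.

Hence $q_{i+2b}<p_i$ for some~$i$. Let $A:=\{i,\dots,i+b-1\}$ and $B:=\{i+b,\dots,i+2b-1\}$. For distinct $a,a'\in A$, let $U_{aa'}$ be the set of pairs in $B$ that are not cut by $K_{aa'}$. Then $|U_{aa'}|\geq b/2$ by Lemma~\ref{lem:cut}. For $\ell\in B$ we have $q_a<q_\ell<p_{a'}<p_\ell$. So, by Lemma~\ref{lem:parity}, $\gamma_{aa'}$ meets a leg of every pair in $U_{aa'}$.

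\medskip\noindent\emph{Claim.} There is a set $S\subseteq B$ of size $O(1)$ that intersects every set $U_{aa'}$.

\smallskip\noindent\emph{Proof.} Any $s$ of the cycles $K_{aa'}$ lie in a union of $3s$ shortest paths, none of which contains a terminal of~$B$. Any two of these paths intersect in at most one subpath. Adding them one at a time therefore creates $O(s)$ faces per path, and $O(s^2)$ faces in total. The faces containing $q_\ell$ and $p_\ell$ determine which of the $s$ cycles cut pair~$\ell$. So any $s$ of the sets $U_{aa'}$ partition $B$ into $O(s^4)$ classes. The dual of this set system thus has bounded VC-dimension, and hence so does the system itself~\cite[Section~10.3]{Mat02}. Now apply the net theorem with $\lambda=1/2$.\hfill$\lhd$

\medskip
The tree $\Sigma:=T_S$ has length $O(N)$, and every path $\gamma_{aa'}$ meets it. At a common vertex $x$ we have $d(q_{a'},x)-d(q_a,x)>2$ by~\eqref{eq:gap}. At $r\in\Sigma$ the same difference is less than $1$ by (C2). Thus $\delta_\Sigma(q_a,q_{a'})>1$ for all distinct $a,a'\in A$, and Lemma~\ref{lem:packing} gives $b=|A|=O(N^2)$.\qed

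\section{An algorithm to construct the coreset}

Let $n:=|P|$, and let $m$ be the number of vertices of~$\Pol$. We show that a coreset of size
\[
O\bigl(\min\{\eps^{-2}+h/\eps,\ \eps^{-4}\}\cdot\log(1/\eps)\bigr)
\]
can be computed on a real RAM in expected time polynomial in $n$, $m$, and $1/\eps$. This matches the second bound of Theorem~\ref{thm:upper}, and the first up to the logarithm.

\paragraph{Discretizing the queries.}
Every answer is valid for a query outside the Euclidean disk of radius $\Delta/\eps$ around~$r$. Triangulate~$\Pol$. Each triangle meets this disk in a convex set, which has an $\eps\Delta$-dense subset of size $O(1/\eps^4)$. Let $Q$ be the union of these subsets. If $d(q,q')\leq\eps\Delta$ and $c$ is a valid answer to $q'$, then
\[
d(q,c)\geq(1-\eps)(F(q)-\eps\Delta)-\eps\Delta\geq(1-5\eps)F(q).
\]
After replacing $\eps$ by $\eps/5$, it therefore suffices to hit the sets $V(q)$ with $q\in Q$. We compute these sets from the visibility graph.

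\paragraph{Selecting the points.}
By linear programming, we find a distribution on $P$ that maximizes the smallest measure $\lambda$ of a set $V(q)$ with $q\in Q$. Section~\ref{sec:reduction} shows that $1/\lambda=O(\eps^{-4})$. The uniform distribution on the coreset of Section~\ref{sec:few} shows that $1/\lambda=O(\eps^{-2}+h/\eps)$. We draw a sample as in the net theorem and repeat until all sets are hit. The expected number of attempts is at most two.

\section{Lower bounds}

\begin{theorem}\label{thm:lower}
Let $\eps>0$ be sufficiently small.

\textup{(i)} For every $h\geq2$ there is a point set in a polygon with $h$ holes for which every $\eps$-coreset has size $\Omega(1/\eps^2)$.

\textup{(ii)} There is a point set in a polygon with holes for which every $\eps$-coreset has size $\Omega(\eps^{-3}/\log(1/\eps))$. The same holds in planar metrics.
\end{theorem}

In both constructions, every $p\in P$ is the only valid answer to some query. We describe them using polygonal paths of width zero. Thickening the paths into sufficiently narrow corridors changes the finitely many relevant distances by arbitrarily little, so it preserves this property. So does adding tiny holes. Any planar graph can be realized in this way: take a small straight-line drawing, and replace each edge by a narrow zigzag of the prescribed length.

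\subsection{Two holes}

Take two disjoint equilateral triangles of circumradius $1$ that are mirror images of each other, with corresponding corners $x_1,x_2,x_3$ and $y_1,y_2,y_3$. Join $x_j$ to $y_j$, for $j=1,2,3$, by disjoint paths outside the triangles, all of the same constant length $\ell\geq2$. The resulting region has two holes. For $q$ in the first triangle and $p$ in the second,
\[
d(q,p)=\ell+\min_j\bigl(|qx_j|+|py_j|\bigr)\leq \ell+4 .
\]
The map $q\mapsto(|qx_1|-|qx_3|,\ |qx_2|-|qx_3|)$ vanishes at the center of the first triangle and has an invertible derivative there. Hence there is a fixed disk $U$ around the center of the second triangle with the following property: for each $p\in U$ there is a point $q(p)$ in the first triangle for which the three sums above are equal.

We take $U$ so small that, for $p\in U$, every direction is within $70^\circ$ of the direction from $p$ to some corner~$y_j$. For $p'\in U$, let $y_j$ be such a corner for the direction from $p$ to~$p'$. Since $\cos70^\circ>1/3$, we get
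\[
|p'y_j|\leq|py_j|-\frac{|pp'|}{3}+\frac{|pp'|^2}{2|py_j|}\leq|py_j|-\frac{|pp'|}4 ,
\]
again provided that $U$ is small enough. Thus $d(q(p),p')\leq d(q(p),p)-|pp'|/4$.

Let $P$ consist of the points in $U$ of a square grid with spacing $8(\ell+4)\eps$. Then $|P|=\Omega(1/\eps^2)$, and each $p\in P$ is the only valid answer to $q(p)$. This proves part~(i).

\subsection{Many holes}

A \emph{pseudoline arrangement} is a family of graphs of continuous piecewise-linear functions, any two of which meet exactly once and cross there. For a cell $c$, let $I(c)$ be the set of pseudolines below~$c$. Matou\v{s}ek~\cite{Mat91} proved that there are arrangements of $s$ pseudolines that contain an $x$-monotone path with $\Omega(s^2/\log s)$ turns, where a turn is a switch from one pseudoline to another. The next lemma adapts an idea of Pinchasi and Rote~\cite{PR07}.

\begin{lemma}\label{lem:antichain}
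For every large even $D$ there is an arrangement of $D$ pseudolines with a set $\mathcal{A}$ of $\Omega(D^2/\log D)$ cells such that $I(c)\not\subseteq I(c')$ for all distinct $c,c'\in\mathcal{A}$.
\end{lemma}
\begin{proof}
Take Matou\v{s}ek's arrangement with $s=D/2$, and mark every second turn of the path. Call one pseudoline \emph{steeper} than another if it crosses it from below. This is a linear order.

Consider marked turns $v$ and $w$, with $v$ to the left of~$w$. Between them the path uses at least two pseudolines; let $g$ be the steepest. On this part of the path, the position relative to $g$ can change only in the order above, on, below. So $v$ is on or above $g$, the point $w$ is on or below $g$, and they are not both on~$g$. The same holds for the least steep pseudoline $g'$, with above and below exchanged.

Replace each pseudoline by two copies, shifted slightly up and down, and let the two copies cross far to the right. A copy of $g$ now passes below $v$ and above $w$, while a copy of $g'$ passes above $v$ and below~$w$. Let $\mathcal{A}$ be the set of cells containing the marked turns.
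\end{proof}

Number the pseudolines from bottom to top at the far left. Let $H$ be the adjacency graph of the cells, with unit edge lengths. Then $d_H(c,c')=|I(c)\triangle I(c')|$; see~\cite[Section~4.2]{OM}. The sets $I(x)$ of the unbounded cells $x$ are the prefixes and suffixes of $1,\dots,D$. Each unbounded cell $x$ has an opposite unbounded cell $\bar x$ with the complementary set, and $d_H(c,\bar x)=D-d_H(c,x)$ for all~$c$.

\begin{observation}\label{obs:extend}
For any two cells $c,c'$ there is an unbounded cell $x$ with $d_H(c',x)=d_H(c',c)+d_H(c,x)$.
\end{observation}
\begin{proof}
Choose a point in each cell, not on a common vertical line. Suppose that the point in $c$ is the left one. Let $g\in I(c)\setminus I(c')$ and $g'\in I(c')\setminus I(c)$. Then $g$ is below $g'$ at the left point and above $g'$ at the right point, so $g<g'$. Hence some prefix agrees with $I(c)$ on $I(c)\triangle I(c')$, and we let $x$ be its cell. If the point in $c$ is the right one, we use a suffix.
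\end{proof}

\paragraph{The gadget.}
Take two copies $H_1,H_2$ of~$H$. For each unbounded cell $x$, join $x\in H_1$ to $\bar x\in H_2$ by a \emph{wire} of length~$D$. The map $x\mapsto\bar x$ preserves the cyclic order of the unbounded cells, so the result can be drawn on a sphere with one copy in each hemisphere. For each $c\in\mathcal{A}$, attach a leaf $q_c$ to $c\in H_1$ by an edge of length $D-|I(c)|$, and a leaf $p_c$ to $c\in H_2$ by an edge of length $|I(c)|$.

The route through the wire given by Observation~\ref{obs:extend} shows that
\[
d(q_c,p_{c'})\leq 3D-|I(c)|+|I(c')|-|I(c)\triangle I(c')|=3D-2\,|I(c)\setminus I(c')| .
\]
For $c\neq c'$ this is at most $3D-2$. For $c=c'$, consider the function that equals $d_H(c,\cdot)$ on $H_1$ and $2D-d_H(c,\cdot)$ on~$H_2$. Along each edge or wire it changes by at most the length. So the two copies of $c$ are at distance at least $2D$, and $d(q_c,p_c)=3D$.

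Let $u$ be the bottom cell of $H_1$ and $u'$ the top cell of~$H_2$. They are joined by a wire, so they lie on a common face. Every $q_c$ has a path of length $D$ to $u$, and every $p_c$ has a path of length $D$ to~$u'$.

\paragraph{Proof of Theorem~\ref{thm:lower}(ii).}
Take $D-1$ copies of the gadget and two new vertices $a$ and~$b$. For $t=1,\dots,D-1$, let $u_t,u'_t$ be the vertices $u,u'$ of copy~$t$. Add edges $au_t$ and $bu'_t$ of length $t$, and edges $au'_t$ and $bu_t$ of length $D-t$. These edges form a planar $K_{2,2D-2}$, and copy $t$ can be drawn in its face $a\,u_t\,b\,u'_t$.

A path from $a$ to $b$ through one copy has length at least $D$: it uses either a wire, or two new edges whose lengths add up to~$D$. Hence any path from $u_t$ to $u'_t$ outside copy $t$ has length at least $D$, and is no shorter than the wire $u_tu'_t$. So distances within a copy are unchanged.

Now let $q_c$ lie in copy $t$ and $p_{c'}$ in copy $t'\neq t$. The routes through $a$ and through $b$ have lengths $3D+t-t'$ and $3D+t'-t$, so $d(q_c,p_{c'})\leq3D-1$.

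Let $P$ consist of the leaves $p_c$ of all copies. Then $|P|=\Omega(D^3/\log D)$. Each $q_c$ is at distance $3D$ from its own partner $p_c$, and at distance at most $3D-1$ from every other point of~$P$. If $D$ is the largest even integer not exceeding $1/(6\eps)$, then every $\eps$-coreset must contain all of~$P$.\qed

\section{Concluding remarks}

We showed that the worst-case size of an $\eps$-coreset is $\Theta(1/\eps^2)$ in polygons with at least two and at most $1/\eps$ holes. With arbitrarily many holes it lies between $\Omega(\eps^{-3}/\log(1/\eps))$ and $O(\eps^{-4}\log(1/\eps))$.

The bounds on the comatching index stated in the introduction follow from the same arguments. The pairs $(q_c,p_c)$ above form an $\eps$-comatching. Conversely, given an $\eps$-comatching with at least three pairs, remove one pair and use its point $p_1$ as the root. All other terminals are within distance $2R$ of it. With $\eps R/3$ as the unit of length, the remaining pairs split into $O(1/\eps^2)$ level comatchings of radius $O(1/\eps)$.

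The main open problem is the exponent for arbitrarily many holes. We suspect that it is $3$, but we have not been able to prove this. A single gadget shows that Proposition~\ref{prop:level} is tight up to a logarithmic factor. The gap thus comes from the number of groups: the proof of Lemma~\ref{lem:independent} allows $\Theta(1/\eps^2)$ large groups, whereas our construction has $\Theta(1/\eps)$. The case of exactly one hole also remains open. There a thin ring requires $\Omega(1/\eps)$ points, while our upper bound is $O(1/\eps^2)$.

\appendix
\section{Appendix}
\subsection{Proof of Lemma~\ref{lem:packing}}

We pass to an unweighted graph, count its exact distance patterns, and show that most vertices of $Q$ account for many patterns each. We may assume that $\Sigma$ has an edge, as otherwise $|Q|\leq1$.

\paragraph{An unweighted triangulated disk.}
Choose a positive integer $t$ such that multiplying all lengths by $8t$ makes them integers greater than~$1$. Scale the lengths in this way, and subdivide all edges into unit edges. Cut the graph open along $\Sigma$, and make the new face the outer face. Its boundary is a simple cycle $x_0,\dots,x_{D-1}$ with $D=16t\ell$. For a vertex of $Q$ on $\Sigma$, choose any of its copies.

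In each inner face, whose boundary walk has length $s$ say, insert $s$ concentric cycles of length~$s$. Join the $j$th vertex of each cycle to the $j$th and $(j+1)$st vertices of the cycle or walk just outside it. Join the innermost cycle to a new central vertex. This creates no shortcuts: a path that avoids the center projects to the boundary walk, and a path through the center is longer than that walk. Call the resulting triangulated disk~$H$.

Define $\delta$ like $\delta_\Sigma$, but using distances in $H$ to the vertices $x_0,\dots,x_{D-1}$. Let $d$ denote distance in the scaled graph before cutting. For $x\in\Sigma$ we have $d(v,x)=\min_j\bigl(d_H(v,x_j)+d(x_j,x)\bigr)$. So $d(v,x)-d(w,x)$ lies between the minimum and the maximum over $j$ of $d_H(v,x_j)-d_H(w,x_j)$. It follows that $\delta(v,w)\geq8t$ for distinct $v,w\in Q$. Note also that $\delta$ is an integer-valued pseudometric, and that $\delta(v,w)\leq2$ when $v$ and $w$ are adjacent.

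\paragraph{Counting patterns.}
The \emph{pattern} of a vertex $v$ of $H$ is the sequence $f_v(j):=d_H(v,x_j)-d_H(v,x_0)$ for $0\leq j<D$. Two vertices $v,w$ have the same pattern exactly when $\delta(v,w)=0$. That there are $O(D^2)$ patterns is the theorem of Fredslund-Hansen, Mozes, and Weimann~\cite{FMW26}. For completeness we include a proof, in the style of the count of weakly separated sets in~\cite{LZ98}.

Let $g(j):=d_H(v,x_j)-d_H(w,x_j)$. There are no indices $j_1<j_2<j_3<j_4$ with
\begin{equation}\label{eq:alternate}
\max\{g(j_1),g(j_3)\}<\min\{g(j_2),g(j_4)\}.
\end{equation}
Indeed, by planarity a shortest path from $v$ to $x_j$ for some $j\in\{j_1,j_3\}$ meets a shortest path from $w$ to $x_{j'}$ for some $j'\in\{j_2,j_4\}$. At a common vertex $z$, the triangle inequality gives $g(j)\geq d_H(v,z)-d_H(w,z)\geq g(j')$.

Fix $j\leq D-2$ and an integer $y$ with $|y|\leq j$. Consider the distinct prefixes $(f(0),\dots,f(j))$ of patterns with $f(j)=y$. Given two of them, one exceeds the other at some index $i$ with $0<i<j$. Since~\eqref{eq:alternate} fails for the indices $0,i,j,j+1$, every next value of the first prefix is at most every next value of the second. All next values lie in $\{y-1,y,y+1\}$. So these prefixes together have at most two more one-step extensions than there are prefixes. The number of patterns is therefore at most $1+2\sum_{j=0}^{D-2}(2j+1)\leq2D^2$.

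\paragraph{The packing argument.}
Let $Q_1$ be the set of $q\in Q$ with $\delta(q,x_j)\leq2t$ for some~$j$, and choose one such boundary vertex for each $q\in Q_1$. The chosen vertices have pairwise $\delta$-distance at least $4t$, so they are at least $2t$ steps apart on the boundary. Hence $|Q_1|\leq1+D/(2t)=1+8\ell$.

Now let $q\in Q\setminus Q_1$ and $a\in\{1,\dots,t\}$. Let $U$ be the component containing $q$ of the subgraph induced by $\{v:\delta(q,v)<2a\}$. It contains no boundary vertex, and each neighbor $w\notin U$ of $U$ has $\delta(q,w)\in\{2a,2a+1\}$. Temporarily add a vertex $\infty$ in the outer face, adjacent to all~$x_j$. The neighbors of $U$ separate $q$ from $\infty$. Let $W$ be a minimal subset of them that does so. A minimal separator in a triangulation of the sphere is connected, so $W$ induces a connected subgraph of~$H$. Every path in $H$ from $q$ to the boundary meets~$W$.

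Pick $w\in W$. There are boundary vertices $x,y$ such that the function $\varphi(v):=d_H(v,x)-d_H(v,y)$ satisfies $\varphi(q)-\varphi(w)=\delta(q,w)\geq2a$. Along a shortest path from $q$ to $y$, the value of $\varphi$ does not decrease. This path contains some $w'\in W$, and so
\[
\delta(w',w)\geq\varphi(w')-\varphi(w)\geq2a .
\]
Since $W$ is connected and $\delta(\cdot,w)$ changes by at most $2$ along an edge, $W$ carries more than $a$ distinct patterns.

Patterns obtained for different values of $a$ have different $\delta$-distances from~$q$. Thus at least $t^2/2$ patterns lie within $\delta$-distance $2t+1<4t$ of~$q$. These sets of patterns are disjoint for different $q\in Q\setminus Q_1$. Hence $|Q\setminus Q_1|\leq4D^2/t^2=1024\,\ell^2$, which completes the proof.\qed

\end{document}
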